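\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, cite}
\usepackage{geometry}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc{Fluid-structure interaction with thermal noise on a moving domain: global well-posedness, Gibbs measure, and absence of contact}}
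\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a stochastic fluid-structure interaction problem in which the fluid domain moves with the structure and the noise is rough in both space and time. An undamped elastic beam bounds a two-dimensional layer of viscous incompressible fluid, modeled by the quasi-static Stokes equations. The beam is driven by thermal noise, whose covariance is fixed by the fluctuation-dissipation relation and depends nonlocally on the shape of the domain. Its velocity is then a spatial white noise, and the force exerted by the fluid is not classically defined. We prove that, for almost every initial state with respect to the Gibbs measure, there is a unique global solution in the probabilistically strong sense. The Gibbs measure is invariant, and the beam almost surely never touches the bottom. We also treat forcing by spacetime white noise, for all initial data in a space containing the energy space. The solution has infinite energy. It is global when the depth is infinite, and otherwise exists up to possible contact. The proofs rest on an identity showing that the principal part of the fluid force does not depend on the slope of the beam, and on a capacity estimate for the set of contact configurations. No smallness assumption, structural damping, or renormalization is used.
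\end{abstract}

\section{Introduction}

This paper concerns stochastic fluid-structure interaction (FSI) with a moving boundary and with noise that is white, or rougher than white, in space. We consider a periodic elastic beam resting on a two-dimensional layer of viscous incompressible fluid. The beam has inertia and bending stiffness, but no internal damping. The fluid obeys the quasi-static Stokes equations in the region below the beam, and the coupling conditions are imposed on the current, random position of the interface. After the fluid is eliminated, the displacement $\eta$ satisfies
\begin{equation}\label{intro}
\eta_{tt}+\eta_{xxxx}+\Lambda(\eta)\eta_t=F_{ext},
\end{equation}
where $\Lambda(\eta)$ is a Dirichlet-to-Neumann operator for the Stokes system on the moving domain.

Kuan and \v{C}ani\'c \cite{KC1,KC2} asked whether FSI models remain well-posed under rough random forcing, and answered this for a fixed interface. We answer it for \eqref{intro} and two canonical forces. The first is \textbf{thermal noise}, which is white in time and has spatial covariance $2\Lambda(\eta)$. This is the force that the random stress of a fluid at positive temperature exerts on the beam. The second is \textbf{spacetime white noise}, which is half a derivative smoother. Both inject energy at an infinite rate, so the energy estimate on which existence proofs in FSI are usually built is not available.

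The main result, Theorem~\ref{thermal}, says that with thermal noise the problem has a unique global solution for almost every initial state, that the Gibbs measure is invariant, and that the beam does not touch the bottom. This problem is singular. For a smooth test function $\varphi$, the fluid force is $\la\eta_t,\Lambda(\eta)\varphi\ra$. The velocity $\eta_t$ has H\"older regularity just below $-1/2$, and $\Lambda(\eta)\varphi$ has the regularity of the slope, just below $1/2$. Their product is not defined by deterministic estimates. The second result, Theorem~\ref{white}, treats spacetime white noise and arbitrary initial data. The proofs have three parts.

{\bf{Part 1. The fluid force.}} We show that $\Lambda(\eta)=2|D|+S(\eta)$, where $|D|=(-\partial_x^2)^{1/2}$ and $S(\eta)$ is of lower order. Thus the damping operator of the flat problem is the principal part of the force on any graph. This follows from an integral identity for stream functions (Lemma~\ref{identity}) and an explicit, almost holomorphic extension of the beam velocity. The constants in the resulting estimate do not depend on the size of the slope.

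{\bf{Part 2. Local solutions.}} We subtract the Gaussian solution of the flat problem. The singular part of the force then reduces to finitely many quadratic expressions in that Gaussian solution, and these converge without counterterms. Lipschitz dependence on the domain is obtained by interpolation, so the extensions belonging to two different domains never have to be compared.

{\bf{Part 3. Global solutions.}} For thermal noise we cut off $S(\eta)$ in a way that preserves the Gibbs measure. The cutoff is removed by showing that the configurations in contact have zero capacity. This is a borderline fact: the probability of closing a gap of size $\delta$ is small because $\int_0 d\delta/(\delta\log(1/\delta))$ diverges. For white noise we split the forcing at a frequency that grows with the energy of the remainder. Here it is essential that the estimate of Part 1 is independent of the slope.

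As far as we know, these are the first global well-posedness results for a moving boundary FSI problem with noise of either type. They do not contain the known results for the Navier-Stokes equations with spatially regular noise, because we neglect the inertia of the fluid.

\section{Literature review}

The mathematical study of stochastic FSI began with linear coupling. In \cite{KC1}, Kuan and \v{C}ani\'c coupled a membrane to a stationary Stokes flow in a fixed half space. They obtained a wave equation with damping $2\mu|D|$ and solved it with spacetime white noise. In \cite{KC2}, which is the starting point of our work, they constructed probabilistically strong solutions for the time-dependent Stokes equations in a fixed rectangle, with a noise that is constant in space. Brandt, Hieber, and Roy \cite{BHR} recently proved global strong well-posedness for the Navier-Stokes equations and a damped plate, again on a fixed domain.

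On moving domains, Tawri and \v{C}ani\'c \cite{TC} constructed martingale solutions up to a stopping time, for noise that is Hilbert-Schmidt in the energy space. Transport noise is studied in \cite{BMM,BM}. All of these solutions have finite energy.

For deterministic beams, Grandmont and Hillairet \cite{GH} excluded contact in the presence of structural damping, and Liu \cite{Liu} recently removed the damping. Both proofs use the finiteness of the energy and of the dissipation, which fails here. We use only an elementary estimate for thin gaps, of the type due to Starovoitov \cite{Sta}. A leading operator $|D|$ that does not depend on the curve is also known in the Peskin problem \cite{LT,MRS}, where the fluid fills the plane and is given by an explicit single layer potential.

Thermal noise in a viscous fluid goes back to Landau and Lifshitz \cite{LL}. Its coupling to elastic structures is the basis of the stochastic immersed boundary method \cite{AKP}, in which the coupling is regularized at a fixed length. For interfaces above a wall with constant mobility, the Gibbs measure conditioned on positivity leads to equations with reflection \cite{Zam}. Gess, Gvalani, Kunick, and Otto \cite{GGKO} showed that a sufficiently degenerate mobility preserves positivity in a discretized thin-film equation with thermal noise. Theorem~\ref{thermal} gives a statement of this kind in the continuum, with the mobility given by the Stokes equations.

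Several of our tools are borrowed. We subtract the linear solution as in Da Prato and Debussche \cite{DPD}, and we freeze a coefficient in a resonant product as in paracontrolled calculus \cite{GIP}. The use of an invariant measure to obtain global solutions is due to Bourgain \cite{Bou}. The coordinates of Section~\ref{ext} are a form of the extension used by Semmes \cite{Sem}. Lemma~\ref{LZ} uses the forward and backward martingales of Lyons and Zheng \cite{LZ}. A frequency cutoff that depends on the size of the solution was used by Hairer and Rosati \cite{HR}.

\section{Description of the model}

Let $\T=\mathbb{R}/2\pi\mathbb{Z}$, and let $R\in(0,\infty]$ be the mean depth. For a Lipschitz function $\eta$ on $\T$ with mean zero, the \textbf{gap} is $\gamma(\eta)=R+\min\eta$. When $\gamma(\eta)>0$, the fluid occupies
\[
\Omega_f(\eta)=\{(x,y)\in\T\times\mathbb{R}:-R<y<\eta(x)\},
\]
and the beam is the graph $\Gamma(\eta)$ of $\eta$. We set all physical constants, including the temperature, equal to one. Their values play no role in the proofs.

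The \textbf{fluid} has stress $\boldsymbol\sigma=-p\boldsymbol I+2\boldsymbol D(\bu)$ and satisfies
\begin{equation}\label{fluid}
\nabla\cdot\boldsymbol\sigma=0,\quad \nabla\cdot\bu=0\ \text{ in }\Omega_f(\eta),\qquad
\bu=\eta_t\,\boldsymbol e_y\ \text{ on }\Gamma(\eta),\qquad \bu=0\ \text{ on }\{y=-R\}.
\end{equation}
If $R=\infty$, the last condition is replaced by square integrability of $\nabla\bu$ at infinity. The \textbf{beam} satisfies
\begin{equation}\label{beam}
\eta_{tt}+\eta_{xxxx}=-\sqrt{1+\eta_x^2}\;\boldsymbol\sigma\boldsymbol n\cdot\boldsymbol e_y+F_{ext},
\end{equation}
where $\boldsymbol n$ is the upward unit normal. Incompressibility keeps the mean of $\eta$ equal to zero, and the constant in the pressure balances the mean of \eqref{beam}.

We therefore work in the Sobolev spaces $H^\sigma$ of functions on $\T$ with mean zero, with norms $\|\cdot\|_\sigma$. We write $\|\cdot\|=\|\cdot\|_{L^2}$, $\la f,g\ra=\int_\T fg$ (without conjugation), $D=-i\partial_x$, and
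\[
\cH^\sigma=H^{2+\sigma}\times H^\sigma,\qquad \cX=\cH^{-1/8}.
\]
The energy space is $\cH^0$. The letters $k,l,N$ denote powers of two. The operator $\Delta_k$ is a smooth Littlewood-Paley block supported in $k/2<|n|<2k$, and $P_N=\sum_{k\le N}\Delta_k$. A function is \emph{at frequency $k$} if its spectrum lies in $k/2\le|n|\le2k$.

To eliminate the fluid, write $\bu=(-\psi_y,\psi_x)$. Let $\cV_\eta$ be the space of periodic functions $\psi$, modulo constants, such that $\nabla^2\psi\in L^2(\Omega_f(\eta))$, $\psi_y=0$ on $\Gamma(\eta)$, and $\nabla\psi=0$ on the bottom if $R<\infty$. Set
\[
a_\eta(\psi,\phi)=\int_{\Omega_f(\eta)}\nabla^2\psi:\nabla^2\phi,\qquad
\cT\psi=\psi_x(\cdot,\eta(\cdot))=\frac{d}{dx}\psi(x,\eta(x)).
\]
For $v\in H^{1/2}$, the stream function $\psi_v$ of the Stokes flow with boundary velocity $v\boldsymbol e_y$ is the element of $\cV_\eta$ with $\cT\psi_v=v$ that is $a_\eta$-orthogonal to $\ker\cT$. We define
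\[
\la\Lambda(\eta)v,\varphi\ra=a_\eta(\psi_v,\psi_\varphi).
\]
By the real part of \eqref{id} below, $a_\eta$ equals the viscous form $2\int\boldsymbol D:\boldsymbol D$. Hence the fluid force in \eqref{beam} is $-\Lambda(\eta)\eta_t$. We also put
\[
S(\eta)=\Lambda(\eta)-2|D|,\qquad K(\eta)=\tfrac12|D|^{-1/2}\Lambda(\eta)|D|^{-1/2}.
\]

Let $W$ be a cylindrical Wiener process on $H^0$ with respect to a given complete filtration $\{\mathcal F_t\}$. {\bf{In summary}}, we look for $X=(\eta,v)$ such that
\begin{equation}\label{eq}
d\eta=v\,dt,\qquad dv=-\big(\eta_{xxxx}+\Lambda(\eta)v\big)\,dt+B\,dW,\qquad X(0)=X_0 .
\end{equation}
For \textbf{spacetime white noise}, $B=I$. For \textbf{thermal noise},
\[
B=B(\eta)=2|D|^{1/2}K(\eta)^{1/2},\qquad\text{so that}\qquad BB^*=2\Lambda(\eta).
\]
This is the covariance that one obtains by testing the Landau-Lifshitz random stress against the Stokes flow with stream function $\psi_\varphi$.

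\section{Definition of a solution and Main Results}

Let $\pi$ be the Gaussian measure with formal density $\exp(-\frac12\|v\|^2-\frac12\|\eta_{xx}\|^2)$. Under $\pi$, $v$ is a spatial white noise and $\eta$ is independent of $v$, with covariance $|D|^{-4}$. The \textbf{Gibbs measure} is
\[
\pi_R=\pi(\,\cdot\mid\gamma(\eta)>0).
\]
We denote by $(Z,V)$ the solution of the \textbf{flat problem}, which is \eqref{eq} with $\Lambda$ replaced by $2|D|$ and with the same $W$. For thermal noise we take $B=2|D|^{1/2}$ and the initial value $X_0$. For white noise we take $B=I$ and initial value zero.

\begin{definition}\label{def}
A \emph{solution in the probabilistically strong sense}, up to a stopping time $\tau$, is an adapted process $X=(\eta,v)$ such that, almost surely:
\begin{itemize}
\item the remainder $U=(r,\dot r):=X-(Z,V)$ belongs to $C([0,\tau);\cX)$, and $\gamma(\eta(t))>0$ for $t<\tau$;
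\item \eqref{eq} holds when tested against trigonometric polynomials, with $\Lambda(\eta)v:=\lim_{N\to\infty}\Lambda(\eta)P_Nv$.
\end{itemize}
\end{definition}

We show in Section~\ref{rough} that the limit exists, and that the corresponding Stokes flows converge inside $\Omega_f(\eta)$. For white noise $(Z,V)$ is continuous in $\cX$, so the first condition only asks that $X$ be continuous in $\cX$.

\begin{theorem}[{\bf{Main Result}}]\label{thermal}
Let $R\in(0,\infty]$, and let $X_0$ be $\mathcal F_0$-measurable with law absolutely continuous with respect to $\pi_R$. Then \eqref{eq} with thermal noise has a pathwise unique solution in the probabilistically strong sense on $[0,\infty)$. In particular,
\[
\PP\big(\gamma(\eta(t))>0\text{ for all }t\ge0\big)=1 .
\]
If $X_0$ has law $\pi_R$, then so does $X(t)$ for every $t\geq0$.
\end{theorem}

By Fubini's theorem, existence, uniqueness, and absence of contact also hold for $\pi_R$-almost every deterministic initial state.

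\begin{theorem}[{\bf{Spacetime white noise}}]\label{white}
Let $X_0=(\eta_0,v_0)\in\cX$ with $\gamma(\eta_0)>0$. Then \eqref{eq} with $B=I$ has a pathwise unique maximal solution in the probabilistically strong sense, with lifetime $\tau>0$, and:
\begin{enumerate}
\item If $R=\infty$, then $\tau=\infty$ almost surely. If $R<\infty$, then $\inf_{t<\tau}\gamma(\eta(t))=0$ almost surely on $\{\tau<\infty\}$.
\item The solutions driven by spatial mollifications of $W$ converge to $X$ in $\cX$, uniformly on compact subsets of $[0,\tau)$, almost surely.
\item For each $t>0$, $v(t)\notin L^2$ almost surely on $\{t<\tau\}$.
\end{enumerate}
\end{theorem}

We will use the generator $\cL(\eta,v)=(v,-\eta_{xxxx}-2|D|v)$ of the flat problem. On the $n$-th Fourier mode its eigenvalues are $-|n|\pm i\sqrt{n^4-n^2}$. In the variables $(n^2\hat\eta_n,\hat v_n)$ it is diagonalizable, with uniformly bounded condition number, for $|n|\ge2$. Therefore
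\begin{equation}\label{semigroup}
\|e^{t\cL}\|_{\cH^\sigma\to\cH^{\sigma+\theta}}\lesssim t^{-\theta},\qquad \theta\ge0 .
\end{equation}

\section{The fluid force on a curved beam}\label{force}

Fix an even, nonnegative $\varrho\in C_c^\infty(-1,1)$ with integral one. For a kernel $\vartheta$ we write $\vartheta_s=s^{-1}\vartheta(\cdot/s)$, and we set $\eta_s=\varrho_s*\eta$.

\subsection{Dependence on the domain}

\begin{lemma}\label{smooth}
On the convex set $\{\|\eta'\|_\infty<M,\ \gamma(\eta)>1/M\}$, the map $\eta\mapsto\Lambda(\eta)$ is smooth from the Lipschitz norm to the bounded operators $H^{1/2}\to H^{-1/2}$. Each of its derivatives is bounded on this set, and $\la\Lambda(\eta)v,v\ra\ge c_M\|v\|_{1/2}^2$ for real $v$.
\end{lemma}

\begin{proof}
Map $\Omega_f(0)$ onto $\Omega_f(\eta)$ by
\[
y=\zeta+H(x,\zeta),\qquad H=(1+\zeta/R)\,\eta_{\kappa|\zeta|}(x).
\]
We have $1+\eta_s/R\ge c_M$ and $|\partial_s\eta_s|\lesssim M$. So for $\kappa=\kappa(M,R)$ small, $y_\zeta$ is bounded below and the map is bi-Lipschitz. The function $H$ is linear in $\eta$, and $|\nabla H|+|\zeta\nabla^2H|\le C_M\|\eta'\|_\infty$. If $\Psi(x,\zeta)=\psi(x,y)$, the chain rule gives
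\[
\nabla^2\psi=A_1(\nabla H)\nabla^2\Psi+A_2(\nabla H)[\zeta\nabla^2H]\,\frac{\Psi_\zeta}{\zeta},
\]
with $A_1,A_2$ smooth. Conversely, $|\nabla^2\Psi|\lesssim|\nabla^2\psi|+|\psi_y|/(\eta(x)-y)$. Hardy's inequality on vertical lines now shows that $\psi\mapsto\Psi$ is an isomorphism $\cV_\eta\to\cV_0$, uniformly in $\eta$. It preserves $\cT$. The transported form $\tilde a_\eta$ on $\cV_0$ is uniformly coercive and smooth in $\eta$, with bounded derivatives. Since $\cT:\cV_0\to H^{1/2}$ is bounded and onto, the same holds for $\Lambda(\eta)=(\cT\tilde a_\eta^{-1}\cT^*)^{-1}$.
\end{proof}

\subsection{An identity for stream functions}

Let $\partial=\partial_x-i\partial_y$ and $\bar\partial=\partial_x+i\partial_y$. From now on stream functions may be complex valued.

\begin{lemma}\label{identity}
For all $\psi,\phi\in\cV_\eta$,
\begin{equation}\label{id}
a_\eta(\psi,\phi)=2\la D\cT\psi,\cT\phi\ra+\int_{\Omega_f(\eta)}\partial^2\psi\;\bar\partial^2\phi .
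\end{equation}
Consequently, if $v$ has only positive frequencies and $\Psi\in\cV_\eta$ is any function with $\cT\Psi=v$, then
\begin{equation}\label{Sformula}
\la S(\eta)v,\varphi\ra=\int_{\Omega_f(\eta)}\partial^2\Psi\;\bar\partial^2\psi_\varphi .
\end{equation}
\end{lemma}

\begin{proof}
With $\{f,g\}=f_xg_y-f_yg_x$, expanding both sides shows that
\[
\partial^2\psi\,\bar\partial^2\phi=\nabla^2\psi:\nabla^2\phi-\{\psi_x,\phi_y\}+\{\psi_y,\phi_x\}+2i\{\psi_x,\phi_x\}+2i\{\psi_y,\phi_y\}.
\]
For each bracket, Green's formula gives $\int\{f,g\}=-\la f|_\Gamma,(g|_\Gamma)'\ra$, with traces parametrized by $x$. Indeed, if $R<\infty$, the traces on the bottom vanish. If $R=\infty$, the contribution of the circle at height $y$ is at most $\|f_x(\cdot,y)\|\,\|g_x(\cdot,y)\|$, which tends to zero along a sequence $y\to-\infty$. Since $\psi_y=\phi_y=0$ on $\Gamma$, only $2i\{\psi_x,\phi_x\}$ contributes. Its integral is $2i\la(\cT\psi)',\cT\phi\ra=-2\la D\cT\psi,\cT\phi\ra$. This proves \eqref{id}. For \eqref{Sformula}, note that $Dv=|D|v$, and that $a_\eta(\psi_v,\psi_\varphi)=a_\eta(\Psi,\psi_\varphi)$ because $\Psi-\psi_v\in\ker\cT$.
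\end{proof}

\subsection{Extension of the beam velocity}\label{ext}

In view of \eqref{Sformula}, we look for an extension $\Psi$ with $\partial^2\Psi$ small. Let $\eta\in C^{1,\beta}$ with $0<\beta<1$, and choose $s_0$ so that
\begin{equation}\label{s0}
0<s_0\le\min\{1,\gamma(\eta)/2\},\qquad s_0^\beta[\eta']_\beta\le c_0,
\end{equation}
where $[\,\cdot\,]_\beta$ is the H\"older seminorm and $c_0$ is a small constant. \emph{In this subsection, $c_0$ and all implicit constants depend only on $\beta$.} Define
\[
m(a,s)=\eta_s'(a),\qquad J=\sqrt{1+m^2},\qquad \Phi(a,s)=\big(a+sm,\ \eta_s(a)-s\big),
\]
\[
e=(e_1,e_2,e_3)=(s\partial_am,\ s\partial_sm,\ \partial_s\eta_s),\qquad \be=\be[\eta]=(e,\ s\partial_ae,\ s\partial_se).
\]
Each of the nine components $\be_j$ has the form $\vartheta_s*\eta'$, with $\vartheta\in C_c^\infty(-1,1)$ and $\int\vartheta=0$. Therefore
\begin{equation}\label{ebound}
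|\be|+|m-\eta'|\lesssim s^\beta[\eta']_\beta,\qquad \|\be(\cdot,s)\|\lesssim s^\sigma\|\eta'\|_\sigma\quad(0\le\sigma\le1).
\end{equation}

\begin{lemma}\label{chart}
The map $\Phi$ is a $C^1$ diffeomorphism of $\T\times[0,s_0)$ onto a neighborhood of $\Gamma(\eta)$ in $\overline{\Omega_f(\eta)}$. Its Jacobian $\cJ=|\det\nabla\Phi|$ is comparable to $J^2$. Regarding $a$, $s$, and $w:=a+is$ as functions of $(x,y)$, we have
\begin{equation}\label{wbound}
|\partial a|+|\partial s|\lesssim\frac1J,\qquad |\partial w|\lesssim\frac{|\be|}{J^2},\qquad|\partial^2w|+|\partial^2s|\lesssim\frac{|\be|}{sJ^3}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\Phi$ to $\mathbb{R}\times[-s_0,s_0]$ by using $\eta_{|s|}$. It is $C^1$, and for $s>0$
\[
\nabla\Phi=\begin{pmatrix}1+e_1&m+e_2\\ m&e_3-1\end{pmatrix}=A(m)+O(c_0),\qquad A(m)=\begin{pmatrix}1&m\\ m&-1\end{pmatrix}.
\]
The same expansion holds for $s\le0$. The matrix $A(m)$ is $J$ times a reflection.

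Suppose that $\Phi(p)=\Phi(p')$ with $J(p)\ge J(p')$. The first components give $|a-a'|\le2s_0J(p)$. On the segment from $p$ to $p'$ we thus have $|m-m(p)|\le[\eta']_\beta(4s_0J(p))^\beta\le4c_0J(p)$, and so $|\nabla\Phi-A(m(p))|\le J(p)/2$. This forces $p=p'$. Hence $\Phi$ is injective. The image of $\{s=0\}$ is the graph, so the connected image of $\{s>0\}$ misses the graph. It lies below the graph because $\partial_s\Phi(a,0)=(\eta'(a),-1)$. It lies above the bottom because $\eta_s-s\ge\min\eta-s_0$.

Inverting $\nabla\Phi$ gives $\cJ=J^2+e_1-e_3-e_1e_3+me_2$ and
\begin{equation}\label{dw}
\partial a=\frac{1-e_3-i(m+e_2)}{\cJ},\qquad\partial s=\frac{m+i(1+e_1)}{\cJ},\qquad\partial w=-\frac{e_1+ie_2+e_3}{\cJ}.
\end{equation}
Now \eqref{wbound} follows from $\partial=(\partial a)\partial_a+(\partial s)\partial_s$ and $|s\nabla_{a,s}\cJ|\lesssim J|\be|$.
\end{proof}

Let $v$ be at frequency $k$ with positive spectrum, and let $q$ be its primitive with mean zero. Both are entire functions. The multiplier $(in)^je^{-ns}$, smoothly cut off to $k/3\le n\le3k$, gives
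\begin{equation}\label{decay}
\|v^{(j)}(\cdot+is)\|_{L^p}\lesssim k^je^{-ks/4}\|v\|_{L^p},\qquad j=-1,0,1,2,\quad 1\le p\le\infty,
\end{equation}
where $v^{(-1)}=q$. Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. We define
\begin{equation}\label{lift}
\Psi=\chi(s/s_0)\,\Psi_0,\qquad\Psi_0=q(w)+(x-w)\,v(w),\qquad\text{where } x-w=s(m-i),
\end{equation}
and extend $\Psi$ by zero. The differential of $\Psi_0$ is $v(w)\,dx+(x-w)v'(w)\,dw$. Hence $\nabla\Psi=(v,0)$ on $\Gamma(\eta)$. Also $\nabla^2\Psi$ is bounded, since $s\nabla^2w$ is. Thus $\Psi\in\cV_\eta$ and $\cT\Psi=v$. Differentiating once more,
\begin{equation}\label{d2}
\partial^2\Psi_0=v'(w)\big[2\partial w+(x-w)\partial^2w\big]+(\partial w)^2\big[(x-w)v''(w)-v'(w)\big].
\end{equation}
By \eqref{wbound} and $|x-w|=sJ$, we obtain
\begin{equation}\label{pointwise}
J|\partial^2\Psi|\lesssim|\be|\big(|v'(w)|+s|v''(w)|\big)+1_{\{s\ge s_0/2\}}\Big(\frac{|q(w)|}{s_0^2}+\frac{|v(w)|}{s_0}+|v'(w)|\Big).
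\end{equation}

We measure forces by $\|f\|_{*,\eta}=\sup\{|\la f,\varphi\ra|:\varphi\text{ real},\ \la\Lambda(\eta)\varphi,\varphi\ra\le1\}$.

\begin{proposition}\label{key}
Assume \eqref{s0}. If $v$ is at frequency $k\ge1/s_0$ and $0\le\sigma\le1$, then
\[
\|S(\eta)v\|_{*,\eta}\lesssim k^{1/2}\min\Big\{k^{-\beta}[\eta']_\beta\|v\|,\ k^{-\sigma}\|\eta'\|_\sigma\|v\|_\infty\Big\}+s_0^{-1/2}e^{-ks_0/10}\|v\| .
\]
\end{proposition}

\begin{proof}
The projection of $v$ onto positive frequencies is given by a smooth dyadic multiplier, so it is bounded in every $L^p$. Since $S(\eta)$ is real, we may assume that $v$ has positive spectrum. By \eqref{Sformula}, $\|S(\eta)v\|_{*,\eta}\lesssim\|\partial^2\Psi\|_{L^2(\Omega_f)}$. Since $\cJ\simeq J^2$, this is bounded by the $L^2(da\,ds)$ norm of the right-hand side of \eqref{pointwise}. For its first term, place one factor in $L^2_a$ and the other in $L^\infty_a$, apply \eqref{ebound} and \eqref{decay}, and integrate in $s$. For its second term, use \eqref{decay} and $ks_0\ge1$.
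\end{proof}

\section{The fluid force for rough velocities}\label{rough}

We fix $\alpha=3/8$ and $\eps=1/100$. Let $\cG$ be the closure of the smooth functions with mean zero in the norm below, and set
\[
\|\eta\|_\cG=\|\eta'\|_{C^\alpha}+\|\eta'\|_{1/2-\eps},\qquad\cG_M=\{\eta\in\cG:\|\eta\|_\cG<M,\ \gamma(\eta)>1/M\}.
\]
The set $\cG_M$ is open and convex, and $H^{15/8}\subset\cG$. In this section $\eta\in\cG_M$, and constants may depend on $M$ and $R$. We apply Section~\ref{ext} with $\beta=\alpha$ and $s_0=s_0(M)$. By Lemma~\ref{smooth}, $\|\cdot\|_{*,\eta}$ is equivalent to $\|\cdot\|_{-1/2}$.

\subsection{Regularity of the test flow}

We use the Schauder estimate for the Stokes system in $C^{1,\alpha}$ domains \cite{GM,CD}, in its local and rescaled form. Let $\bu$ be the Stokes flow with boundary velocity $\varphi\boldsymbol e_y$. Let $\mathcal B$ be a ball of radius $\rho\le c_M$, centered in $\overline{\Omega_f(\eta)}$ at distance at least $s_0$ from the bottom. Then
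\begin{equation}\label{schauder}
\sup_{\mathcal B\cap\Omega_f}|\nabla\bu|+\rho^\alpha[\nabla\bu]_{\alpha,\mathcal B\cap\Omega_f}\lesssim\rho^{-1}\|\nabla\bu\|_{L^2(\mathcal B'\cap\Omega_f)}+\sup_I\big(|\varphi'|+\rho|\varphi''|\big).
\end{equation}
Here $\mathcal B'$ is a fixed dilate of $\mathcal B$, and $I$ is its projection on the $x$-axis. The estimate for zero boundary data applies, because $\bu-\varphi(x)\boldsymbol e_y$ is divergence free and vanishes on $\Gamma(\eta)$.

\begin{lemma}\label{testflow}
Let $\varphi$ be at frequency $l$ with $\|\varphi\|=1$, and let $F=(\bar\partial^2\psi_\varphi)\circ\Phi$. For $0\le s\le s_0$,
\[
\|F(\cdot,s)\|\lesssim l,\qquad\|F(\cdot,s)-F(\cdot,0)\|+\|F(\cdot+s,0)-F(\cdot,0)\|\lesssim l\,(ls)^\alpha .
\]
\end{lemma}

\begin{proof}
Take $\rho=c/l$. Cover the curve $\Phi(\T\times\{s\})$ by balls $\mathcal B_i$ of radius $\rho$ such that the $\mathcal B_i'$, and the intervals $I_i$, have bounded overlap. Let $b_i$ be the right-hand side of \eqref{schauder} for $\mathcal B_i$. Since $\|\nabla\bu\|_{L^2}^2\lesssim l$, the one-dimensional Sobolev inequality on each $I_i$ gives
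\[
\sum_i\rho\,b_i^2\lesssim\rho^{-1}\|\nabla\bu\|_{L^2}^2+\|\varphi'\|^2+\rho^2\|\varphi''\|^2+\rho^4\|\varphi'''\|^2\lesssim l^2 .
\]
This proves the first bound. If $ls$ is small, we may choose the cover so that $\Phi(a,0)$, $\Phi(a,s)$, and $\Phi(a+s,0)$ always lie in a common ball. The H\"older part of \eqref{schauder} then gives the second bound. Otherwise the second bound follows from the first.
\end{proof}

\subsection{Dyadic estimates}

For thermal noise we need more information about $(Z,V)$ than its size. Let $V_k^+$ be the positive frequency part of $\Delta_kV$, and define
\[
Q_{k,j}(a)=\int_0^1\be_j[Z](a,s)\,(V_k^+)'(a+is)\,ds,\qquad j=1,\dots,9,
\]
\begin{equation}\label{Xi}
\Xi=\|Z'\|_{C^{1/2-\eps/2}}+\sum_k\Big(k^{-1/2-\eps}\|\Delta_kV\|_\infty+k^{1/4-\eps}\sum_j\|Q_{k,j}\|_{H^{-1/4}(\T)}\Big).
\end{equation}
The spaces $H^{\pm1/4}(\T)$ include the constants.

\begin{proposition}\label{dyadic}
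Let $\eta\in\cG_M$, and let $\varphi$ be real and at frequency $l$, with $\|\varphi\|=1$.
\begin{enumerate}
\item If $v$ is at frequency $k$, then $|\la S(\eta)v,\varphi\ra|\lesssim k^{-\alpha}\,l^{1/2}\min(k,l)^{1/2}\|v\|$.
\item If $\eta=Z+r$, then $|\la S(\eta)\Delta_kV,\varphi\ra|\lesssim(1+\Xi)^2(1+\|r\|_{15/8})\,l^{21/20}\,k^{-1/20+2\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k<1/s_0$ both bounds follow from Lemma~\ref{smooth}, so let $k\geq1/s_0$. If $k\le l$, they follow from Proposition~\ref{key}. For the second one take $\sigma=1/2-\eps$, which gives $\Xi\,k^{1/2+2\eps}l^{1/2}$.

Let $k>l$. We may replace the velocity by its positive frequency part. By \eqref{Sformula}, we have to estimate
\[
\int_0^{s_0}\!\!\int_\T\cJ\,\partial^2\Psi\;F\,da\,ds .
\]
By \eqref{pointwise}, $\|\partial^2\Psi(\cdot,s)\|\lesssim s^\alpha ke^{-ks/5}\|v\|$. Together with Lemma~\ref{testflow}, this gives the bound $k^{-\alpha}l\|v\|$ and proves the first statement.

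For the second statement take $v=V_k^+$, so that $\|v\|_\infty\lesssim\Xi k^{1/2+\eps}$. We do not display factors of $\Xi$ and $\|r\|_{15/8}$. The region $s\ge s_0/2$ contributes $O(le^{-ck})$. For $s<s_0/2$ we use \eqref{d2}. By \eqref{dw}, the quantity $\cJ[2\partial w+s(m-i)\partial^2w]$ is a smooth function of $(m,\be)$ that vanishes at $\be=0$. We expand it to first order in $\be$, replace $m$ by $\eta'(a)$, and use \eqref{ebound}. This gives smooth functions $b_j$ such that
\[
\cJ\,\partial^2\Psi=\sum_jb_j(\eta'(a))\big(\be_j[Z]+\be_j[r]\big)v'(w)+O\Big(s^{2\alpha}\big(|v'(w)|+s|v''(w)|\big)\Big).
\]
We pair this with $F$ and estimate four contributions.
\begin{itemize}
\item The error term contributes $l\,k^{-2\alpha}k^{1/2+\eps}=l\,k^{-1/4+\eps}$.
\item Since $\|\be[r](\cdot,s)\|\lesssim s^{7/8}\|r\|_{15/8}$, the terms with $r$ contribute $l\,k^{-3/8+\eps}$.
\item In the terms with $Z$ we replace $F(a,s)$ by $F(a,0)$. Since $|\be[Z]|\lesssim s^{1/2-\eps}$, Lemma~\ref{testflow} bounds the resulting error by $l\,(l/k)^\alpha k^{2\eps}$.
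\item We extend the $s$-integral to $[0,1]$, at a cost $O(le^{-ck})$. What remains is
\[
\sum_j\la b_j(\eta')F(\cdot,0),\,Q_{k,j}\ra .
\]
By Lemma~\ref{testflow}, translation by $t$ changes $b_j(\eta')F(\cdot,0)$ by $O(l\min\{1,(lt)^\alpha\})$ in $L^2$. Since $\alpha>1/4$, its norm in $H^{1/4}(\T)$ is $O(l^{5/4})$. So this term is $O(l^{5/4}k^{-1/4+\eps})$.
\end{itemize}
Since $k>l$, each of these is $O(l^{21/20}k^{-1/20+2\eps})$.
\end{proof}

\subsection{Lipschitz estimates}

Let $\{f_n\}_{n\neq0}$ be the real trigonometric orthonormal basis of $H^0$, with $f_n$ of frequency $|n|$.

\begin{proposition}\label{lip}
\
\begin{enumerate}
\item The map $\eta\mapsto S(\eta)$ is bounded and Lipschitz from $\cG_M$ to the operators $H^{-1/8}\to H^{-4/5}$. It is also bounded into the operators $H^{1/6}\to H^{-1/2}$.
\item If $\Xi<\infty$, the series $S(Z+r)V:=\sum_kS(Z+r)\Delta_kV$ converges in $H^{-17/16}$. On the set $\{\|r\|_{15/8}\le\rho,\ Z+r\in\cG_M\}$, the suprema and the Lipschitz constants in $r$ of its terms have sum at most $C(1+\Xi)^2(1+\rho)$.
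\item The map $\eta\mapsto(K(\eta)-I)f_n\in L^2$ has supremum and Lipschitz constant $O(|n|^{-1/2+2\eps})$ on $\cG_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Landau-Kolmogorov inequality on $[-1,1]$,
\[
|g'(0)|\le C_p\big(\|g\|_\infty+\|g\|_\infty^{1-1/p}\|g^{(p)}\|_\infty^{1/p}\big),
\]
for $g(t)=\la S(\eta+t\xi)v,\varphi\ra$. Here $\xi$ has a fixed small norm, in $\cG$ or in $H^{15/8}$, so that $\eta+t\xi\in\cG_{2M}$. Proposition~\ref{dyadic} bounds $\|g\|_\infty$. Lemma~\ref{smooth} gives $\|g^{(p)}\|_\infty\le C_p(kl)^{1/2}\|v\|$, which exceeds the bound for $\|g\|_\infty$ by at most $C(kl)^2$. Take $p=2/\eps$. Then both bounds of Proposition~\ref{dyadic} hold for the derivative with respect to the displacement, with an additional factor $(kl)^\eps$. By convexity they hold for the Lipschitz constants.

For the first statement, $\min(k,l)^{1/2}\le k^{0.22}l^{0.28}$, so the bound becomes $k^{-0.145}l^{0.79}\|v\|$. This can be summed in $k$ and $l$, because $0.145>1/8$ and $0.79<4/5$. Moreover, Proposition~\ref{key} gives $\|S(\eta)\Delta_kv\|_{-1/2}\lesssim k^{1/8}\|\Delta_kv\|$, which is summable for $v\in H^{1/6}$.

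For the second statement the bound becomes $l^{1.06}k^{-0.02}$, and $1.06<17/16$.

For the third, Proposition~\ref{key} with $\sigma=1/2-\eps$ gives $\|S(\eta)f_n\|_{-1/2}\lesssim|n|^\eps$. The same interpolation, with $\|\varphi\|_{1/2}=1$, gives the Lipschitz constant $|n|^{2\eps}$. Finally, $K-I=\frac12|D|^{-1/2}S|D|^{-1/2}$.
\end{proof}

\begin{remark}
These estimates also define the fluid velocity. Let $\boldsymbol g\in C_c^\infty(\Omega_f(\eta))$, and let $\phi\in\ker\cT$ be the stream function of the Stokes flow with body force $\boldsymbol g$. Choose $s_0$ so small that the image of $\Phi$ stays away from the support of $\boldsymbol g$. If $\bu$ is the flow generated by the velocity $v$ in \eqref{lift}, then
\[
\int\boldsymbol g\cdot\bu=a_\eta(\psi_v-\Psi,\phi)=-\int\partial^2\Psi\;\bar\partial^2\phi .
\]
The function $\phi$ satisfies Lemma~\ref{testflow} with $l=1$, so the proof of Proposition~\ref{dyadic} applies. Hence, for $X$ as in Definition~\ref{def}, the flows generated by $P_Nv$ converge in distributions to a solution of the Stokes equations, which is smooth inside $\Omega_f(\eta)$.
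\end{remark}

\section{Approximate solutions and passage to the limit}\label{approx}

In this section and the next the noise is thermal, and $X_0$ has the \emph{unconditioned} law $\pi$. Then $(Z,V)$ is a stationary Gaussian process with marginal $\pi$. We return to $\pi_R$ at the end of Section~\ref{contact}.

\begin{lemma}\label{gauss}
Almost surely, the series \eqref{Xi} converges locally uniformly in time, and $\Xi(t)$ is continuous.
\end{lemma}

\begin{proof}
At a fixed time, $\Delta_kV$ and $\Delta_kZ'$ have pointwise variances $O(k)$ and $O(k^{-1})$. The $q$-th Fourier coefficient of $Q_{k,j}$ has the form $\sum_{n\simeq k}\mu(q-n,n)\widehat{Z'}_{q-n}\widehat V_n$. Since $|\hat\vartheta(t)|\lesssim\min(1,|t|)$, we have $|\mu(p,n)|\lesssim\min(1,|p|/k)$. Now $Z$ and $V$ are independent at a fixed time, the $\widehat V_n$ with $n>0$ are orthogonal with bounded variance, and $\E|\widehat{Z'}_p|^2\lesssim p^{-2}$. Therefore
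\[
\E|\widehat Q_{k,j}(q)|^2\lesssim\sum_{n\simeq k}(k+|q-n|)^{-2}\lesssim\frac{k}{(k+|q|)^2},\qquad
\E\|Q_{k,j}\|_{H^{-1/4}(\T)}^2\lesssim k^{-1/2}.
\]
All these variables lie in the first two Wiener chaoses, so their higher moments obey the corresponding bounds. Their time increments have moments $O(k^C|t-t'|^c)$ for some $C,c>0$. Interpolating the two bounds, and applying Bernstein's inequality in $x$ and Kolmogorov's criterion in $t$, we may take suprema over $\T\times[0,T]$ at the cost of a factor $k^{\eps/4}$.
\end{proof}

Let $\chi_M:\cG\to[0,1]$ be Lipschitz, equal to $1$ on $\cG_M$ and to $0$ outside $\cG_{2M}$. For $N\le\infty$, with $P_\infty=I$, define
\begin{gather*}
\Lambda^{M,N}(\eta)=2|D|+\chi_M(\eta)P_NS(\eta)P_N,\\
K^{M,N}(\eta)=I+\chi_M(\eta)P_N(K(\eta)-I)P_N,\qquad B^{M,N}=2|D|^{1/2}(K^{M,N})^{1/2}.
\end{gather*}
The operators $K^{M,N}$ are bounded and positive, uniformly in $\eta$ and $N$, and $B^{M,N}(B^{M,N})^*=2\Lambda^{M,N}$. The \textbf{approximate problem} is \eqref{eq} with these coefficients. It makes sense for every $\eta\in\cG$, whatever its gap.

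\begin{proposition}\label{cutoff}
The approximate problem has a unique global solution $X^{M,N}$ with remainder in $C([0,\infty);\cX)$. As $N\to\infty$, $X^{M,N}-X^{M,\infty}\to0$ in $C([0,T];\cX)$ in probability. For all $N\le\infty$ and $t\geq0$, $X^{M,N}(t)$ has law $\pi$. For $N<\infty$, the process $(\eta(T-t),-v(T-t))_{t\le T}$ has the same law as $(\eta(t),v(t))_{t\le T}$.
\end{proposition}

\begin{proof}
{\bf{Step 1: Existence and uniqueness.}} With $\eta=Z+r$, the equation for the remainder is
\begin{multline}\label{mild}
U(t)=-\int_0^te^{(t-s)\cL}\big(0,\ \chi_M(\eta)P_NS(\eta)P_N(V+\dot r)\big)\,ds\\
+\int_0^te^{(t-s)\cL}\big(0,\ 2|D|^{1/2}\big((K^{M,N}(\eta))^{1/2}-I\big)\,dW\big).
\end{multline}
By Lemma~\ref{gauss} we may stop when $\Xi$ reaches a given level. By Proposition~\ref{lip}, the drift is then a locally Lipschitz map $\cX\to H^{-17/16}$ with linear growth, uniformly in $N$.

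For the noise coefficient, write $K^{1/2}-I=(K^{1/2}+I)^{-1}(K-I)$ with $K=K^{M,N}$. The first factor is bounded and Lipschitz in operator norm, by Lemma~\ref{smooth} and uniform positivity. So the third part of Proposition~\ref{lip} holds for $(K^{1/2}-I)f_n$ as well. By self-adjointness, the squared Hilbert-Schmidt norm of $|D|^{1/2}(K^{1/2}-I):H^0\to H^{-9/16}$ is
\[
\sum_n|n|^{-1/8}\|(K^{1/2}-I)f_n\|^2\lesssim\sum_n|n|^{-9/8+4\eps}<\infty .
\]
The same computation shows that this coefficient is Lipschitz in $\eta$.

By \eqref{semigroup}, the two integrals in \eqref{mild} have kernels of size $(t-s)^{-15/16}$ and $(t-s)^{-7/16}$ in $\cX$. The first is integrable, and the second has an integrable power larger than two. The contraction argument in $L^p(\Omega;C([0,T];\cX))$ with $p$ large, using the factorization method \cite[Chapters 5 and 7]{DPZ}, applies after truncation in $\|U\|_\cX$. Linear growth removes the truncation and gives moment bounds that are uniform in $N$.

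{\bf{Step 2: Convergence.}} As $N\to\infty$, the drift converges pointwise by Proposition~\ref{lip}. Also $K^{M,N}\to K^{M,\infty}$ strongly, so the square roots converge strongly, and the noise coefficient converges by dominated convergence in the sum above. The estimates of Step 1, applied to differences, give convergence in probability.

{\bf{Step 3: Invariance and reversibility.}} Let $N<\infty$, and let $E_N$ be the span of the modes $|n|<2N$. The modes outside $E_N$ are those of $(Z,V)$. They are stationary and reversible in the stated sense, and they are independent of the initial data and the noise in $E_N$. Condition on their path. The modes in $E_N$ then solve a finite-dimensional Langevin equation with friction matrix $\Lambda^{M,N}$ and noise covariance $2\Lambda^{M,N}$. The coefficients are bounded, continuous in $t$, and Lipschitz in $\eta$.

Such an equation is the limit of the splitting scheme that alternates the free beam flow with the Ornstein-Uhlenbeck flow in $v$ at frozen $(t,\eta)$. Each step preserves the Gaussian law, and its time reversal is its conjugate under $v\mapsto-v$. Hence the limit preserves the Gaussian law, and its reversal solves the same equation with the high modes reversed. This proves the claims for $N<\infty$. Step 2 gives the law of $X^{M,\infty}(t)$.
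\end{proof}

\section{Absence of contact and removal of the cutoff}\label{contact}

Write $X^M=X^{M,\infty}=(\eta,v)$ and $\Lambda^M=\Lambda^{M,\infty}$. Let $\tau_M$ be the first time at which $\eta\notin\cG_M$. Up to $\tau_M$, the process $X^M$ solves \eqref{eq}. We need two estimates that are uniform in $M$. The first concerns the norm
\[
|\eta|_*=\sup_k\,k^{3/2}(\log2k)^{-1/2}\|\Delta_k\eta\|_\infty .
\]
Summing over dyadic blocks shows that $\|\eta\|_\cG\lesssim|\eta|_*$ and
\begin{equation}\label{levy}
|\eta(x+t)+\eta(x-t)-2\eta(x)|\lesssim|\eta|_*\,|t|^{3/2}\big(\log(e/|t|)\big)^{1/2},\qquad|t|\le1 .
\end{equation}

\begin{lemma}\label{modulus}
For $A$ large, $\PP(\sup_{t\le T}|\eta(t)|_*>A)\le C_TA^{-2}$, with $C_T$ independent of $M$.
\end{lemma}

\begin{proof}
At each time the law is $\pi$. The Gaussian tail bound gives
\[
\PP\big(\|\Delta_k\eta(t)\|_\infty>\tfrac A2k^{-3/2}(\log2k)^{1/2}\big)\lesssim k^C(2k)^{-cA^2}.
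\]
We apply this on a time grid of spacing $k^{-6}$. Between grid points, $\Delta_k\eta$ moves by at most $k^{-3}(\int_0^T\|\Delta_kv\|_\infty^2dt)^{1/2}$, and $\E\|\Delta_kv\|_\infty^2\lesssim k^2$. By Chebyshev's inequality, this motion exceeds $cAk^{-3/2}$ with probability $O(TA^{-2}k^{-1})$. It remains to sum over $k$.
\end{proof}

\begin{lemma}\label{LZ}
Let $f=f(\eta)$ be bounded and measurable with values in $H^1$. Then, with an absolute constant $C$,
\begin{equation}\label{LZineq}
\E\sup_{t\le T}\Big|\int_0^t\la f(\eta),v\ra\,ds\Big|^2\le CT\int\la f,\Lambda^M(\eta)^{-1}f\ra\,d\pi .
\end{equation}
\end{lemma}

\begin{proof}
First consider $X^{M,N}$ with $N<\infty$, and write $\Lambda=\Lambda^{M,N}(\eta)$. The projection onto $E_N$ of
\[
v(t)-v(0)+\int_0^t(\eta_{xxxx}+\Lambda v)\,ds
\]
is a martingale $\cM_t$ with quadratic covariation $2\int_0^t\Lambda\,ds$. Let $\hat\cM$ be the same functional of the reversed process $(\hat\eta,\hat v)(t)=(\eta(T-t),-v(T-t))$. By Proposition~\ref{cutoff}, it is a martingale of the same kind in the reversed filtration. Directly from the definitions, on $E_N$,
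\[
\cM_t-(\hat\cM_T-\hat\cM_{T-t})=2\int_0^t\Lambda v\,ds .
\]
Let $b(\eta)\in E_N$ be a bounded smooth function of finitely many modes of $\eta$. It is $C^1$ along the process, so its It\^o integrals are Stieltjes integrals, and
\[
2\int_0^t\la\Lambda b,v\ra\,ds=\int_0^t\la b(\eta),d\cM\ra-\int_{T-t}^T\la b(\hat\eta),d\hat\cM\ra .
\]
Doob's inequality and stationarity give \eqref{LZineq}, at level $N$, for $f=\Lambda b$.

Since $v$ is a white noise independent of $\eta$ at each time, the left side of \eqref{LZineq} is at most $T^2\int\|f\|^2d\pi$. So both sides are continuous in $f\in L^2(\pi;L^2)$. The matrices $\Lambda^{\pm1}$ on $E_N$ are bounded uniformly in $\eta$, so the functions $\Lambda b$ are dense in $L^2(\pi;E_N)$. Thus the inequality at level $N$ holds on all of this space.

Now fix a bounded continuous function $f$ of finitely many modes, with values in some $E_{N_0}$, and let $N\to\infty$. On the left we use Proposition~\ref{cutoff} and Fatou's lemma. On the right we use the strong and bounded convergence of $(K^{M,N})^{-1}$. A final density argument gives the general case.
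\end{proof}

\begin{proposition}\label{nocontact}
For every $T>0$, $\ \PP\big(\gamma(\eta(0))>0,\ \tau_M\le T\big)\to0$ as $M\to\infty$.
\end{proposition}

\begin{proof}
For $R=\infty$ this is Lemma~\ref{modulus}. Let $R<\infty$ and fix a large $A$.

{\bf{Step 1: The probability of a small gap.}} The set $\{(\eta,t):\max(-\eta)\le t\}$ is convex, and Gaussian measures are log-concave \cite{Bor}. So $t\mapsto\pi(\max(-\eta)\le t)$ is log-concave. It is positive for $t>0$, and hence Lipschitz near $t=R$. Therefore
\begin{equation}\label{density}
\pi(0<\gamma\le\delta)\le C\delta\qquad\text{for }\delta\le R/2 .
\end{equation}

{\bf{Step 2: The mobility of a small gap.}} Let $\delta_j=2^{-j}$ and $\ell_j=\kappa(\delta_j^2/j)^{1/3}$ for $j\geq1$. By \eqref{levy}, we can choose $\kappa=\kappa(A)$ so that
\begin{equation}\label{second}
|\eta(x+t)+\eta(x-t)-2\eta(x)|\le\delta_j/10\qquad\text{if }|t|\le\ell_j,\ |\eta|_*\le A .
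\end{equation}
Let $\gamma_j(\eta)=R+\min\eta_{\ell_j}$, and let $x_j(\eta)$ be a measurable choice of a point where the minimum is attained. If $|\eta|_*\le A$, then $|\eta_{\ell_j}-\eta|\le\delta_j/20$, because $\varrho$ is even.

Suppose in addition that $\delta_j\le\gamma_j\le2\delta_j$. Then $\delta_j/2\le\gamma\le3\delta_j$. Since $R+\eta>0$, \eqref{second} at $x=x_j$ gives $R+\eta\le5\delta_j$ on $[x_j-\ell_j,x_j+\ell_j]$. Let $\psi\in\cV_\eta$, normalized to vanish on the bottom. Taylor's formula in $y$ gives $|\psi(x,\eta(x))|^2\le(R+\eta(x))^3\int|\psi_{yy}|^2dy$. Let $g_j$ be $\varrho_{\ell_j}(\cdot-x_j)$ minus its mean. Integrating by parts,
\[
|\la g_j,\cT\psi\ra|=\Big|\int g_j'(x)\,\psi(x,\eta(x))\,dx\Big|\lesssim\ell_j^{-3/2}\delta_j^{3/2}\|\nabla^2\psi\|_{L^2}.
\]
Hence
\begin{equation}\label{mobility}
\la g_j,\Lambda(\eta)^{-1}g_j\ra=\|g_j\|_{*,\eta}^2\lesssim\delta_j^3/\ell_j^3\le C_A\,j\,\delta_j .
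\end{equation}

{\bf{Step 3: A test function with small Dirichlet energy.}} Let $\Theta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $j_0<j_1$ with $6\delta_{j_0}\le R$, put
\[
G(\eta)=\sum_{j=j_0}^{j_1}c_j\,\Theta\Big(\frac{\gamma_j(\eta)}{\delta_j}\Big),\qquad c_j=\frac1{j\,\Sigma},\qquad\Sigma=\sum_{j=j_0}^{j_1}\frac1j .
\]
On $\{|\eta|_*\le A\}$ we have $G=0$ if $\gamma\ge3\delta_{j_0}$, and $G=1$ if $\gamma\le\delta_{j_1}/2$.

The path $t\mapsto\eta_{\ell_j}(t)$ is $C^1$ with values in $C(\T)$. So $\gamma_j(\eta(t))$ is Lipschitz in $t$, with derivative $\la g_j,v\ra$ almost everywhere. As long as $|\eta|_*\le A$, we get
\[
\frac{d}{dt}G(\eta(t))=\la f(\eta),v\ra,\qquad f=1_{\{|\eta|_*\le A\}}\sum_jc_j\,\delta_j^{-1}\,\Theta'\Big(\frac{\gamma_j}{\delta_j}\Big)\,g_j .
\]
The $j$-th term vanishes unless $\delta_j/2\le\gamma\le3\delta_j$, so at most three terms are nonzero for a given $\eta$. If $M>\max\{CA,2/\delta_{j_1}\}$, then $f$ vanishes outside $\cG_M$, and on $\cG_M$ we have $\Lambda^M=\Lambda$. By \eqref{density} and \eqref{mobility},
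\[
\int\la f,(\Lambda^M)^{-1}f\ra\,d\pi\le C_A\sum_jc_j^2\,\delta_j^{-2}\cdot j\delta_j\cdot\delta_j=\frac{C_A}{\Sigma}.
\]

{\bf{Step 4: Conclusion.}} Suppose that $\gamma(\eta(0))\ge3\delta_{j_0}$, $\sup_{t\le T}|\eta(t)|_*\le A$, and $\tau_M\le T$. Then the gap reaches $1/M$ by time $T$, so $G$ moves from $0$ to $1$. Lemmas~\ref{modulus} and~\ref{LZ} give
\[
\limsup_{M\to\infty}\PP\big(\gamma(\eta(0))>0,\ \tau_M\le T\big)\le C\delta_{j_0}+\frac{C_T}{A^2}+\frac{C_AT}{\Sigma}.
\]
Let $j_1\to\infty$, so that $\Sigma\to\infty$. Then let $A\to\infty$ and $j_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thermal}]
Any solution in the sense of Definition~\ref{def} satisfies \eqref{mild}, with $N=\infty$, until it leaves $\cG_M$. It therefore coincides with $X^M$ up to that time. This gives pathwise uniqueness, and shows that the processes $X^M$ are consistent. They define a solution $X$ up to $\sup_M\tau_M$. By Proposition~\ref{nocontact}, this time is infinite almost surely on $\{\gamma(\eta(0))>0\}$.

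Each $X^M$ is a measurable function of $(X_0,W)$, and $X_0$ is independent of $W$. So these almost sure statements hold whenever the law of $X_0$ is absolutely continuous with respect to $\pi_R$.

For invariance, let $X_0$ have law $\pi$. The events $\{\gamma(\eta(0))>0\}$ and $\{\gamma(\eta^M(t))>0\}$ have the same probability. By Proposition~\ref{nocontact}, the first is contained in the second up to an event whose probability tends to zero. So their symmetric difference has probability tending to zero. For bounded measurable $h$, it follows that
\[
\E\big[h(X(t));\,\gamma(\eta(0))>0\big]=\lim_{M\to\infty}\E\big[h(X^M(t));\,\gamma(\eta^M(t))>0\big]=\int_{\{\gamma>0\}}h\,d\pi .\qedhere
\]
\end{proof}

\section{Spacetime white noise}

We now take $B=I$. There is no explicit invariant measure, and we use the fact that Proposition~\ref{key} does not depend on the slope. By the formula for $e^{t\cL}$, we have $\E(n^4|\widehat Z_n|^2+|\widehat V_n|^2)\lesssim1/|n|$. As in Lemma~\ref{gauss}, the quantity
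\[
\Upsilon(t)=\sum_kk^{-\eps}\big(\|\Delta_kZ''(t)\|_\infty+\|\Delta_kV(t)\|_\infty\big)
\]
is almost surely finite and continuous. In particular $(Z,V)$ is continuous in $\cX$.

\begin{proof}[Proof of Theorem~\ref{white}]
{\bf{Step 1: Local solutions.}} The remainder satisfies the pathwise equation
\begin{equation}\label{mildw}
U(t)=e^{t\cL}X_0-\int_0^te^{(t-s)\cL}\big(0,\ S(Z+r)(V+\dot r)\big)\,ds .
\end{equation}
By Proposition~\ref{lip}, the nonlinearity is locally Lipschitz from $\{\gamma>0\}\subset\cX$ to $H^{-4/5}$. By \eqref{semigroup}, the kernel has size $(t-s)^{-27/40}$. Picard iteration gives a unique adapted maximal solution in $C([0,\tau);\cX)$, which depends continuously on $(Z,V)\in C([0,T];\cX)$. Mollifying $W$ amounts to mollifying $(Z,V)$, so this proves the second assertion. If $\tau<\infty$, then $\|X\|_\cX+1/\gamma(\eta)$ is unbounded on $[0,\tau)$. Otherwise the integral in \eqref{mildw} would have a limit at $\tau$, and the solution could be continued.

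{\bf{Step 2: The remainder has finite energy.}} Since $1/6+4/5<1$, \eqref{mildw} gives $U\in C((0,\tau);\cH^{1/6})$. By Proposition~\ref{lip}, $S(\eta)\dot r$ is then locally bounded in $H^{-1/2}$ on $(0,\tau)$. So is $S(\eta)V$, because Proposition~\ref{key} with $\sigma=3/4$ bounds its $k$-th term by $C\Upsilon k^{-1/4+\eps}$. The energy identity for each Fourier mode now gives $\dot r\in L^2_{loc}((0,\tau);H^{1/2})$.

For fixed $t>0$ and large $n$, the $\widehat V_n(t)$ are independent Gaussians with variance comparable to $1/n$. Hence $V(t)\notin L^2$ almost surely. Since $\dot r(t)\in L^2$, the third assertion follows.

Let $U^N=(r^N,\dot r^N)=U+P_N(Z,V)$. It satisfies
\[
d\dot r^N=-\big(r^N_{xxxx}+\Lambda(\eta)\dot r^N+S(\eta)(I-P_N)V\big)\,dt+P_N\,dW .
\]
Apply It\^o's formula to each mode and sum. By Young's inequality and $\operatorname{Tr}P_N^2\le4N$,
\begin{equation}\label{energy}
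d\,\tfrac12\|U^N\|_{\cH^0}^2\le\Big(\tfrac14\|S(\eta)(I-P_N)V\|_{*,\eta}^2+2N\Big)dt+\la\dot r^N,P_N\,dW\ra .
\end{equation}

{\bf{Step 3: No blow-up.}} Fix $t_0,T,\delta,L>0$. Let $\tau'$ be the minimum of $\tau$, $T$, and the first time at which $\gamma(\eta)\le\delta$ or $\Upsilon\ge L$. We work on $\{t_0<\tau'\}$ and define
\[
T_j=\inf\{t\ge t_0:\|U(t)\|_{\cH^0}\ge4^j\}\wedge\tau' .
\]
Let $\lambda=4^j$ with $j$ large, and suppose that $\|U(t_0)\|_{\cH^0}<\lambda$. On $[T_j,T_{j+1})$ we have $\|U\|_{\cH^0}\le4\lambda$, and hence $[\eta']_{1/2}+\|\eta'\|_{3/4}\le C\lambda$. So \eqref{s0} holds with $\beta=1/2$ and $s_0=c\lambda^{-2}$.

Choose $N\in[Aj\lambda^2,2Aj\lambda^2]$, where $A$ is a large absolute constant. For $j$ large, depending only on $L$ and $\delta$, Proposition~\ref{key} gives
\[
\|S(\eta)(I-P_N)V\|_{*,\eta}\le CL\lambda\sum_{k>N}\big(k^{-1/4}+e^{-cks_0}\big)k^\eps\le\lambda .
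\]
For such $j$ we also have $\|U^N-U\|_{\cH^0}\le CLN^\eps\le\lambda/2$. Thus, on $[T_j,T_{j+1})$, the drift in \eqref{energy} is at most $C_1j\lambda^2$, and the quadratic variation grows at rate at most $25\lambda^2$.

If $T_{j+1}<\tau'$, then $\frac12\|U^N\|_{\cH^0}^2$ increases on this interval by at least
\[
\tfrac12\big((7\lambda/2)^2-(3\lambda/2)^2\big)=5\lambda^2 .
\]
If also $T_{j+1}-T_j\le1/(C_1j)$, the martingale must increase by $4\lambda^2$ within time $1/(C_1j)$. By Doob's inequality this has probability $O(16^{-j})$. By the Borel-Cantelli lemma, almost surely, for all large $j$, either $T_{j+1}=\tau'$ or $T_{j+1}-T_j>1/(C_1j)$. Since $\sum1/j=\infty$ and $\tau'\le T$, we must have $T_j=\tau'$ for some $j$.

Hence $U$ is bounded in $\cH^0$ on $[t_0,\tau')$, and Step 1 gives $\tau'<\tau$. Letting $t_0,\delta\to0$ and $L,T\to\infty$ along sequences proves the first assertion.
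\end{proof}

\section{Conclusions}

We have shown that an undamped beam over a viscous fluid, coupled along the moving interface, defines a global stochastic evolution when it is driven by the thermal fluctuations of the fluid. The evolution preserves the Gibbs measure. The viscosity of the fluid is enough to keep the beam off the wall, with no reflection term or repulsive potential. The proof differs from the finite energy theory in the following ways.
\begin{enumerate}
\item The identity \eqref{id} separates from the fluid force a constant coefficient principal part. This makes the moving boundary problem semilinear.
\item The singular part of the force is controlled by the Gaussian quantities $Q_{k,j}$, which need no renormalization.
\item Contact is excluded by a capacity estimate, in place of a pathwise bound on the energy and the dissipation.
\end{enumerate}

Some questions are not settled here. Theorem~\ref{thermal} covers almost every initial state, not every one. For spacetime white noise and finite depth, we have not excluded contact. Our method also relies on the quasi-static fluid model and on the bending term. With fluid inertia, the principal part of the force depends on the slope. For a membrane without bending, the slope of the flat solution is already unbounded under spacetime white noise.

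\end{document}
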